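\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\hx}{\hat x}
\newcommand{\hy}{\hat y}
\newcommand{\hT}{\hat T}
\newcommand{\hX}{\hat X}
\newcommand{\hm}{\hat\mu}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
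\newcommand{\sC}{\mathsf C}
\DeclareMathOperator{\dist}{dist}
\begin{document}

\title{Joint ergodicity of piecewise smooth maps in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_1,\dots,T_k$ be piecewise $C^{1+\alpha}$ maps of a $d$-dimensional manifold, each with an ergodic invariant probability measure $\mu_i$ equivalent to volume. The maps need not commute, be invertible or be hyperbolic. We call them \emph{Lyapunov transverse} if, for every $\chi>0$, their dual Oseledets spaces of exponent $\chi$ are linearly independent almost everywhere. This holds, for instance, if no two of the maps share a positive Lyapunov exponent.

We prove that the Pinsker factors of Lyapunov transverse maps control the products $\prod_i f_i\circ T_i^n$, both for weak convergence and for almost everywhere convergence of averages. In particular, if the maps have completely positive entropy, then they are jointly mixing, and for all $f_1,\dots,f_k\in L^\infty$,
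\[
\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}f_1(T_1^nx)\cdots f_k(T_k^nx)=\prod_{i=1}^k\int f_i\,d\mu_i\quad\text{for a.e. }x.
\]
No rate of mixing is assumed. This gives the extension to higher dimensions which Bergelson and Son asked for after proving their theorems on interval maps.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\lambda)$ be a probability space, and for $i=1,\dots,k$ let $T_i:X\to X$ preserve a probability measure $\mu_i$ equivalent to $\lambda$. The ergodic theorem describes each of the orbits $(T_i^nx)_{n\ge0}$ separately. The following notions express that these $k$ orbits of one point are independent of each other.

\begin{Definition}
For $f_1,\dots,f_k\in L^\infty$ write $u_n=\prod_if_i\circ T_i^n$ and $c=\prod_i\int f_i\,d\mu_i$. The maps $T_1,\dots,T_k$ are
\begin{enumerate}
\item \emph{uniformly jointly ergodic} if always $\frac1{N-M}\sum_{n=M}^{N-1}u_n\to c$ in $L^2(\lambda)$ as $N-M\to\infty$;
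\item \emph{pointwise jointly ergodic} if always $\frac1N\sum_{n=0}^{N-1}u_n\to c$ almost everywhere;
\item \emph{jointly mixing} if always $u_n\to c$ weakly in $L^2(\lambda)$.
\end{enumerate}
\end{Definition}

Berend and Bergelson \cite{BeBe} showed that commuting invertible maps with a common invariant measure are uniformly jointly ergodic exactly when $T_1\times\dots\times T_k$ and all $T_i^{-1}T_j$, $i\neq j$, are ergodic. See \cite{Ku} for the later development. Without commutativity the averages can diverge, even for two Bernoulli maps \cite{FLW} or two maps of zero entropy \cite{Au,HSY}, so some further structure is needed. For epimorphisms of tori, joint mixing was analyzed by Bergelson and Gorodnik \cite{BG1,BG2}. For nonlinear maps, Bergelson and Son obtained the following result in dimension one.

\begin{Theorem}[\cite{BS1,BS2}]\label{thm:BS}
Let $T_1,\dots,T_k$ be piecewise monotone maps of $[0,1]$ whose invariant densities are bounded away from $0$ and $\infty$, and whose monotonicity partitions are generating, $\alpha$-mixing and of finite entropy. If the entropies $h(T_i)$ are distinct, then the maps are jointly mixing. Under suitable rates in the mixing condition and in the Shannon--McMillan--Breiman theorem, they are pointwise jointly ergodic.
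\end{Theorem}

In \cite[Section 9.2]{BS1} they raise the problem of extending this theory to higher dimensions, and they give examples on $\mathbb T^2$ which show that entropy is then the wrong invariant. Maps of different entropies can fail to be jointly ergodic, and maps of equal entropy can be jointly mixing. Three maps can fail to be jointly ergodic although any two of them are jointly mixing.

The purpose of this paper is to give a criterion which is valid in every dimension and accounts for all of these examples. We begin with the class of maps. From now on $X$ is a bounded open subset of $\R^d$ and $\lambda$ is normalized Lebesgue measure.

\begin{Definition}
Let $T:X\to X$ be a Borel map with an ergodic invariant probability measure $\mu$ equivalent to $\lambda$. We write $(T,\mu)\in\cS$ if there are $\alpha\in(0,1]$ and $r:X\to(0,1]$ with $\log r\in L^1(\mu)$ such that, for almost every $x$, the ball $B(x,r(x))$ lies in $X$, the map $T$ is $C^1$ on this ball, and
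\[
\|DT(x)^{\pm1}\|\le\frac1{r(x)},\qquad\|DT(y)-DT(y')\|\le\frac{|y-y'|^\alpha}{r(x)}\quad\text{for }y,y'\in B(x,r(x)).
\]
\end{Definition}

The class $\cS$ contains the Gauss map, the $\beta$-transformations, ergodic interval exchanges, the map $4x(1-x)$ and the baker map. It also contains every $C^{1+\alpha}$ diffeomorphism or covering map of a closed manifold with an ergodic invariant probability measure equivalent to volume.\footnote{Cut the manifold along finitely many small geodesic spheres and place the pieces disjointly in $\R^d$. By Fubini's theorem, for almost every choice of radii the logarithm of the distance to the cuts is integrable for each of the finitely many given measures.}

The natural extension $(\hX,\hm,\hT)$ of $(T,\mu)\in\cS$ is the shift on the space of full orbits $\hx=(x_n)_{n\in\mathbb Z}$. We put $\pi(\hx)=x_0$ and disintegrate $\hm=\int\hm_x\,d\mu(x)$ over $\pi$. If $T$ is invertible, then $\hX=X$. Oseledets' theorem gives a splitting $\R^d=\bigoplus_\chi E^\chi(\hx)$ indexed by the Lyapunov exponents. The \emph{dual Oseledets space} is
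\[
E_*^\chi(\hx)=\{\xi\in(\R^d)^*:\ \xi\text{ vanishes on }E^{\chi'}(\hx)\text{ for all }\chi'\ne\chi\}.
\]
It is zero when $\chi$ is not an exponent of $T$.

\begin{Definition}
Systems $(T_1,\mu_1),\dots,(T_k,\mu_k)\in\cS$ are \emph{Lyapunov transverse} if, for every $\chi>0$, almost every $x$ and $\hm_{1,x}\times\dots\times\hm_{k,x}$-almost every $(\hx^1,\dots,\hx^k)$, the sum
\[
E_*^\chi(T_1;\hx^1)+\dots+E_*^\chi(T_k;\hx^k)\subset(\R^d)^*
\]
is direct. This is automatic if no two of the maps have a positive exponent in common.
\end{Definition}

Let $\Pi(T)$ denote the Pinsker $\sigma$-algebra of $T$, that is, its largest factor of zero entropy. Here is our main result.

\begin{Theorem}\label{thm:main}
Let $(T_1,\mu_1),\dots,(T_k,\mu_k)\in\cS$ be Lyapunov transverse. Let $f_1,\dots,f_k\in L^\infty$, and put $\bar f_i=\E_{\mu_i}(f_i\mid\Pi(T_i))$ and
\[
D_n=\prod_{i=1}^kf_i\circ T_i^n-\prod_{i=1}^k\bar f_i\circ T_i^n.
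\]
Then
\begin{enumerate}[(a)]
\item $D_n\to0$ weakly in $L^2(\lambda)$;
\item $\frac1N\sum_{n=0}^{N-1}D_n(x)\to0$ for almost every $x$.
\end{enumerate}
\end{Theorem}

A map has \emph{completely positive entropy} if $\Pi(T)$ is trivial. Exact endomorphisms and K-automorphisms have this property.

\begin{Corollary}\label{cor:K}
Let $(T_1,\mu_1),\dots,(T_k,\mu_k)\in\cS$ be Lyapunov transverse, and let $T_2,\dots,T_k$ have completely positive entropy. Then $T_1,\dots,T_k$ are uniformly and pointwise jointly ergodic. If $T_1$ is mixing, they are jointly mixing.
\end{Corollary}

The next corollary shows that among smooth systems independence is the typical behavior.

\begin{Corollary}\label{cor:typical}
Assume that all the maps below have completely positive entropy. In each case the family described is jointly mixing and pointwise jointly ergodic.
\begin{enumerate}
\item The powers $T_1^{n_1},\dots,T_k^{n_k}$ of arbitrary members of $\cS$, for all $(n_1,\dots,n_k)\in\mathbb N^k$ outside finitely many hyperplanes.
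\item Area preserving $C^{1+\alpha}$ diffeomorphisms $T_1,\dots,T_k$ of a closed surface, provided that no three have the same entropy and that any two of the same entropy have different stable directions almost everywhere.
\item The pair $S$, $h_tTh_t^{-1}$ for almost every $t$. Here $S,T$ are arbitrary $C^{1+\alpha}$ symplectomorphisms of a closed symplectic manifold, and $(h_t)$ is a smooth finite-dimensional family of Hamiltonian diffeomorphisms with $h_0=\mathrm{id}$ which depends only on the manifold.
\end{enumerate}
\end{Corollary}

For matrices in $SL(2,\mathbb Z)$ the hypothesis of (2) is the necessary and sufficient condition found in \cite[Proposition 2.10]{BG1}. More generally, Lyapunov transversality is necessary for a large class of toral endomorphisms (Proposition \ref{prop:sharp}). Theorem \ref{thm:main} does not formally contain Theorem \ref{thm:BS}, which makes no smoothness assumption. On the other hand it needs neither bounds on the densities nor any quantitative hypothesis.

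Let us describe the proof. We split a bounded function into a part of zero entropy and one component for each positive exponent $\chi$. After composition with $T^N$, the component of exponent $\chi$ oscillates at the scale $e^{-\chi N}$. At this scale it is essentially a function of the linear forms in $E_*^\chi$. Components which live at different scales, or depend on independent linear forms, are asymptotically independent.

The idea of separating scales comes from \cite{BS1}. The $\sigma$-algebras used for the splitting are a variant of the partitions of Ledrappier--Strelcyn and Ledrappier--Young \cite{LS,LY}. Section \ref{sec:shadow} adapts Pesin's absolute continuity argument \cite{Pe} to our setting. Martingale differences were used by Derrien and Lesigne \cite{DL} to show that the Pinsker factor controls pointwise convergence for powers of a single map. The recent preprint \cite{OA} also concerns powers of a single map, which is assumed to be mixing.

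The paper is organized as follows. Section \ref{sec:prep} collects notation and elementary estimates, and Section \ref{sec:shadow} proves a shadowing statement. Section \ref{sec:filt} constructs the splitting and reduces Theorem \ref{thm:main} to one proposition, whose two parts are proved in Sections \ref{sec:mix} and \ref{sec:pw}. Section \ref{sec:ex} contains the proofs of the corollaries and some examples, and Section \ref{sec:misc} some closing remarks.

\section{Some preparatory material}\label{sec:prep}

We fix $(T_1,\mu_1),\dots,(T_k,\mu_k)\in\cS$, with a common $\alpha$, and let $(T,\mu)$ denote any one of them. Lebesgue volume is written $|\cdot|$. Projections of Borel sets are analytic, hence measurable, and we use this without comment.

\subsection{Densities}
Let $\rho=d\mu/d\lambda$. By change of variables, for almost every $\hx$,
\begin{equation}\label{eq:branch}
\hm_{x_0}\{\hy:y_{-m}=x_{-m}\}=\frac{\rho(x_{-m})}{\rho(x_0)\,|\det DT^m(x_{-m})|}.
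\end{equation}
Taking $m=1$, we see that $\log\rho(x_{-1})-\log\rho(x_0)$ is bounded above by an integrable function. Its ergodic averages therefore converge to a constant in $[-\infty,\infty)$, and recurrence forces this constant to be $0$. Thus
\begin{equation}\label{eq:rho}
\log\rho(x_{-m})=o(m)\quad\text{almost everywhere.}
\end{equation}

\subsection{Cubes}
For $s\ge0$, let $\cD_s$ be the partition of $\R^d$ into dyadic cubes of side $2^{-\lfloor s/\log2\rfloor}$, translated by a fixed vector $\theta$. The cube containing $x$ is $\cD_s(x)$. Averaging over $\theta\in[0,1]^d$ shows that $\theta$ can be chosen so that
\[
\sum_j\mu_i\{x:\dist(x,\partial\cD_{j\log2})\le2^{-(1+\delta)j}\}<\infty\quad\text{for all }i\text{ and all }\delta>0.
\]
By the Borel--Cantelli lemma, if $\beta'>\beta>0$ and $n(N)$ is any sequence of integers, then for almost every $\hx$,
\begin{equation}\label{eq:bdry}
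\dist(x_{n(N)},\partial\cD_{\beta N})>e^{-\beta'N}\quad\text{for all large }N.
\end{equation}

\subsection{Short orbit segments}
Let $\Sigma$ consist of $0$ and all the exponents of $T_1,\dots,T_k$. Fix $g>0$ smaller than the distance between any two elements of $\Sigma$. We write $E^{<\chi}$ and $E^{>\chi}$ for the sums of the Oseledets spaces with exponents below and above $\chi$. For $m\ge0$, let $T^{-m}_{\hx}$ be the local inverse of $T^m$ which sends $x_0$ to $x_{-m}$.

By the ergodic theorem, $\prod_{|n|\le M}r(x_n)^{-1}$ grows at most exponentially in $M$, at a rate independent of $\hx$. The chain rule then gives a constant $H>1+\max\Sigma$ such that the following holds for almost every $\hx$, all large $M$ and $0\le m\le M$. The maps $T^m$ and $T^{-m}_{\hx}$ are diffeomorphisms on $B(x_0,e^{-HM})$. On this ball their derivatives have norm, inverse norm and $\alpha$-H\"older constant at most $e^{HM}$. Moreover, $T^m$ is injective on $B(x_{-m},e^{-HM})$.

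\begin{Lemma}\label{lem:short}
Let $\sigma>0$ be sufficiently small, and put $\eta=g\sigma/5$ and $\tau=6H\sigma$. For a positive $\chi\in\Sigma$ put
\[
R=e^{-(\chi-\eta)N},\qquad R'=e^{-(\chi+\tau)N}.
\]
For almost every $\hx$, all large $N$ and all integers $m\in[\sigma N,2\sigma N]$, the map $T^{-m}_{\hx}$ sends $B(x_0,NR)$ into $B(x_{-m},e^{-\chi N/2})$, with Jacobian constant up to a factor $2$, and $T^m$ is injective on $B(x_{-m},e^{-\chi N/5})$. Moreover, for $y,y'\in B(x_0,NR)$:
\begin{enumerate}[(i)]
\item if $\dist(y-y',E^{<\chi}(\hx))\le NR'$, then $|T^my-T^my'|\le e^{-(\chi+\eta)(N-m)}$;
\item if $\dist(y-y',E^{>\chi}(\hx))\le NR'$, then $|T^{-m}_{\hx}y-T^{-m}_{\hx}y'|\le e^{-(\chi+\eta)(N+m)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Use the preceding bounds with $M=\lfloor2\sigma N\rfloor$. For small $\sigma$ they give the first assertions at once. In (i) and (ii), let $v$ be the point of the given subspace closest to $y-y'$. The difference of the two images equals $DT^{\pm m}(x_0)v$, up to an error of at most
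\[
e^{HM}\bigl(NR'+(2NR)^{1+\alpha}\bigr)\le e^{-(\chi+4H\sigma)N+o(N)}.
\]
This error is negligible because $(\chi+\eta)(1+2\sigma)<\chi+3H\sigma$. By Oseledets' theorem,
\[
|DT^{\pm m}(x_0)v|\le e^{\pm\chi m-gm}|v|\le2Ne^{-\chi(N\mp m)-4\eta N},
\]
which proves both claims.
\end{proof}

We fix such a $\sigma<1/4$ for the rest of the paper.

\section{Shadowing along fast leaves}\label{sec:shadow}

Fix $0<b<\gamma<a<a'$ such that $T$ has no exponent in $[b,a']$. Put $E^+=E^{>a}$, $E^-=E^{<a}$ and $u=\dim E^+$. The space $E^-(\hx)$ is determined by the forward orbit, so it depends only on $x_0$. Write $\hx\sim\hy$ if $|x_{-n}-y_{-n}|=O(e^{-an})$ as $n\to\infty$. This is a $\hT$-invariant equivalence relation, whose classes are the fast leaves.

\begin{Proposition}\label{prop:shadow}
There is $\kappa_0>0$ with the following property. For every Borel set $Z\subset\hX$ and every $\delta>0$, there is $G\subset Z$ with $\hm(Z\setminus G)<\delta$ such that, for all large $N$ and all $\hx,\hy\in G$ with $|x_0-y_0|\le e^{-\gamma N}$, there are $\hx',\hy'\in Z$ with
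\[
\hx'\sim\hx,\qquad\hy'\sim\hy,\qquad|x'_n-y'_n|\le e^{-\kappa_0N}\quad(0\le n\le N).
\]
If $u=0$, one can take $\hx'=\hx$ and $\hy'=\hy$.
\end{Proposition}

\subsection{Charts}
Let $\varepsilon>0$ be small in terms of $b,a,a',\alpha$. We use Pesin's charts, which come from the Oseledets--Pesin reduction theorem and the tempering kernel lemma \cite[Section S.2]{KM}, applied to $DT$ over $\hT$ and to the tempered function $1/r$. They provide a Borel function $\ell\ge1$ with $\ell\circ\hT^{\pm1}\le e^\varepsilon\ell$, and linear isomorphisms $\Phi_{\hx}:\R^u\times\R^{d-u}\to\R^d$ which send the two factors to $E^+(\hx)$ and $E^-(\hx)$ and satisfy $\|\Phi_{\hx}^{\pm1}\|\le\ell(\hx)$. The map
\[
F_{\hx}(v)=\Phi_{\hT\hx}^{-1}\bigl(T(x_0+\Phi_{\hx}v)-x_1\bigr)
\]
is $C^1$ for $|v|\le1/\ell(\hx)$, and
\[
DF_{\hx}(0)=A_{\hx}\oplus B_{\hx},\quad\|A_{\hx}^{-1}\|\le e^{-a'},\quad\|B_{\hx}\|\le e^b,\quad\|DF_{\hx}(v)-DF_{\hx}(0)\|\le\ell(\hx)|v|^\alpha.
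\]

Let $\Lambda_L=\{\ell\le L\}$, and let $P_{\hx}$ be the orthogonal projection onto $E^-(\hx)^\perp$. A \emph{$K$-graph for $\hx$} is the graph of a $K$-Lipschitz map $E^-(\hx)^\perp\to E^-(\hx)$. It is a $(2K+1)$-graph for $\hy$ if $E^-(\hy)$ is close enough to $E^-(\hx)$. Let $\cH$ be $u$-dimensional Hausdorff measure. With $\kappa=b/2$, define a metric on $X$ by
\[
d_N(z,z')=\max_{0\le n\le N}e^{\kappa(N-n)}|T^nz-T^nz'|.
\]

\begin{Lemma}\label{lem:vol}
Given $L$ and $K$, there are $C,t_0>0$ with the following property. Let $\hx,\hT^N\hx\in\Lambda_L$ and $0<t\le t_0$. Let $D$ be a $K$-graph for $\hx$ with $\Delta:=\dist(x_0,D)\le C^{-1}te^{-bN}$. Put $B=\{z\in D\cap X:d_N(z,x_0)\le t\}$ and $J=\prod_{n=0}^{N-1}|\det A_{\hT^n\hx}|$. Then
\begin{enumerate}
\item $C^{-1}t^u/J\le\cH(B)\le Ct^u/J$;
\item $\cH(P_{\hT^N\hx}T^NS)\ge C^{-1}J\,\cH(S)$ for every measurable $S\subset B$;
\item every $z\in B$ satisfies $|z-x_0|\le C(e^{-aN}+\Delta)$, and if $\Delta=0$ then $|T^nz-x_n|\le Cte^{-a(N-n)}$ for $0\le n\le N$.
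\end{enumerate}
\end{Lemma}

\begin{proof}
We use the index $n$ for objects attached to $\hT^n\hx$, so that $\ell_n\le Le^{\varepsilon(N-n)}$. In the charts, the orbit of a point of $B$ stays in the balls of radii $r_n=Lte^{-(\kappa-\varepsilon)(N-n)}\le1/\ell_n$. On the $n$-th ball, $F_n-DF_n(0)$ is Lipschitz with constant $\varepsilon_n=\ell_nr_n^\alpha$, and $\sum_n\varepsilon_n=O(t^\alpha)$. Extend this difference to $\R^d$ with the same Lipschitz constant, and let $F_n$ now denote the extended map.

In the chart at $\hx$, the set $D$ is the graph of a $K_0$-Lipschitz map $g_0:\R^u\to\R^{d-u}$, where $K_0=K_0(K,L)\ge1$ and $|g_0(0)|=O(\Delta)$. Suppose that $g_n$ is $K_0$-Lipschitz. As a function of $p$, the first component of $F_n(p,g_n(p))$ is $A_n$ composed with an $O(\varepsilon_n)$-Lipschitz perturbation of the identity. It is therefore a bi-Lipschitz homeomorphism of $\R^u$ with Jacobian $|\det A_n|e^{O(\varepsilon_n)}$, which expands distances by at least $e^{a'-O(\varepsilon_n)}$. Since $a'>b$, for small $t_0$ the image of the graph of $g_n$ is the graph of a $K_0$-Lipschitz map $g_{n+1}$, and $|g_{n+1}(0)|\le(e^b+O(\varepsilon_n))|g_n(0)|$. Hence $|g_n(0)|=O(e^{bn}\Delta)$.

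Let $v_n=(p_n,g_n(p_n))$ be an orbit of the extended maps. The map $p_0\mapsto p_N$ is a bi-Lipschitz homeomorphism with Jacobian comparable to $J$. Iterating the inequality $|p_n|\le e^{-a'+O(\varepsilon_n)}|p_{n+1}|+O(\varepsilon_ne^{bn}\Delta)$ gives
\begin{equation}\label{eq:vn}
|v_n|=O\bigl(e^{-a'(N-n)}|p_N|+e^{bn}\Delta\bigr).
\end{equation}
If $|p_N|\le ct$ and $\Delta\le cte^{-bN}$ with $c$ small, then \eqref{eq:vn} gives $\ell_n|v_n|\le te^{-\kappa(N-n)}$. The orbit is then a true orbit of $T$, and it starts in $B$. Conversely, points of $B$ have $|p_N|\le Lt$. Now (1) and (2) follow from the area formula, and (3) follows from \eqref{eq:vn}.
\end{proof}

\subsection{Density points on leaves}
Put $W^t(\hx)=\{\hy:|y_{-n}-x_{-n}|\le te^{-an}\text{ for all }n\ge0\}$. Given $L$, there are $t_1>0$ and $K$ such that for every $\hx\in\Lambda_L$,
\begin{equation}\label{eq:graph}
\pi W^{t_1}(\hx)\text{ is contained in a $K$-graph $D(\hx)$ for $\hx$.}
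\end{equation}
To see this, let $(\delta p_n,\delta q_n)$, $n\le0$, be the difference in the charts between two orbits in $W^{t_1}(\hx)$. Along these orbits the nonlinear parts of the maps $F_n$ have Lipschitz constants with a small sum. So the condition $|\delta q_n|\le|\delta p_n|$ propagates forward. If it failed at time $0$, it would fail at all negative times. We would then get $|\delta q_0|=O(e^{bn}|\delta q_{-n}|)=O(e^{(b-a+\varepsilon)n})\to0$, a contradiction. Thus $|\delta q_0|\le|\delta p_0|$, and \eqref{eq:graph} follows from Kirszbraun's extension theorem.

We give $\hX$ the product topology.

\begin{Lemma}\label{lem:dens}
Let $u>0$, and let $Z\subset\Lambda_L$ be a compact set on which $E^-$ is continuous. For almost every $\hx\in Z$, the point $P_{\hx}x_0$ is a Lebesgue density point of $P_{\hx}\pi(Z\cap W^{t_1}(\hx))$ in $E^-(\hx)^\perp$.
\end{Lemma}

\begin{proof}
We first prove the following claim: if $Z'\subset Z$ is compact, $\hm(Z')>0$ and $t'>0$, then $P_{\hx}\pi(Z'\cap W^{t'}(\hx))$ has positive $\cH$-measure for some $\hx\in Z'$. The positive constants $c_i$ below do not depend on $N$.

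Choose $L'\ge L$ with $\hm(\Lambda_{L'})>1-\hm(Z')/2$. For every $N$ there is a set $Y\subset\Lambda_{L'}\cap\hT^{-N}Z'$ with $\hm(Y)\ge c_1$, on which $E^-$ is close to one subspace $V$. Since $\mu\ll\lambda$, we have $\lambda(\pi Y)\ge c_2$. By Fubini's theorem, some translate $D$ of $V^\perp$ satisfies $\cH(D\cap\pi Y)\ge c_3$. It is a $1$-graph for every point of $Y$.

We apply Lemma \ref{lem:vol} with parameters $L'$ and $1$, and with $t\le t_0$ so small that $Ct\le t'$. Take a maximal set of points $z_i\in D\cap\pi Y$ at mutual $d_N$-distances greater than $t$. In $D$, the $d_N$-balls of radius $t/2$ about these points are disjoint, and the balls $B_i$ of radius $t$ cover $D\cap\pi Y$. By part (1) of that lemma, $\sum_i\cH(B_i)=O(\cH(D\cap X))=O(1)$. Hence $\cH(B_i\cap\pi Y)\ge c_4\cH(B_i)$ for some $i$. Let $\hx^N\in Z'$ be the $\hT^N$-image of a lift of this $z_i$ to $Y$. By parts (1)--(3), the compact set
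\[
S_N=\{\hy\in Z':|y_{-n}-x^N_{-n}|\le t'e^{-an}\text{ for }0\le n\le N\}
\]
satisfies $\cH(P_{\hx^N}\pi S_N)\ge c_5$. Along a subsequence, $\hx^N\to\hx\in Z'$, and $S_N$ converges in the Hausdorff metric to a subset of $Z'\cap W^{t'}(\hx)$. Lebesgue measure is upper semicontinuous under Hausdorff limits of compact sets, so the claim follows.

The same semicontinuity shows that the relative measure of $P_{\hx}\pi(Z\cap W^{t_1}(\hx))$ in a closed ball of given radius about $P_{\hx}x_0$ is a Borel function of $\hx$. If the lemma is false, it therefore fails at every point of a compact set $Z'$ of positive measure. Apply the claim with a small $t'\le t_1/2$. The set $\pi(Z'\cap W^{t'}(\hx))$ has a density point $y_0$ in $D(\hx)$, with a lift $\hy\in Z'\cap W^{t'}(\hx)$. But $W^{t'}(\hx)\subset W^{t_1}(\hy)$, and $D(\hx)$ is a $(2K+1)$-graph for $\hy$. So the lemma holds at $\hy$, a contradiction.
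\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:shadow}]
Choose $\sigma_0>0$ with $b(1+2\sigma_0)<\gamma$, and put $\kappa_0=\kappa\sigma_0$. By the theorems of Birkhoff, Egorov and Luzin, there are $L$ and a compact set $Z_0\subset Z\cap\Lambda_L$ with $\hm(Z\setminus Z_0)<\delta/2$ and the following two properties. The space $E^-$ is continuous on $Z_0$, and hence on $\pi Z_0$. For all large $N$, each $\hat z\in Z_0$ has $\hT^{N'}\hat z\in\Lambda_L$ for at least half of the integers $N'\in[(1+\sigma_0)N,(1+2\sigma_0)N]$.

We use Lemma \ref{lem:vol} with parameters $L$ and $2K+1$, and we fix $t=\min(t_0/2,1)$. Put $s=e^{-\gamma N}$, so that $s=o(e^{-bN'})$ for all such $N'$. It suffices to find $\hx',\hy'$ with $d_{N'}(x'_0,y'_0)\le t$ for one of these $N'$.

If $u=0$, take $G=Z_0$, choose $N'$ with $\hT^{N'}\hx\in\Lambda_L$, and apply Lemma \ref{lem:vol}(1) to the one-point graph $D=\{y_0\}$.

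If $u>0$, let $G\subset Z_0$ be a set with $\hm(Z_0\setminus G)<\delta/2$ on which the density in Lemma \ref{lem:dens}, applied to $Z_0$, converges to $1$ uniformly. Let $\hx,\hy\in G$ with $|x_0-y_0|\le s$. By the density property at $\hx$ and the pigeonhole principle, there are $N'$ and $S\subset D(\hx)\cap B(x_0,O(s))$ with $\cH(S)\ge c_1s^u$, such that every point of $S$ has a lift in $Z_0\cap W^{t_1}(\hx)\cap\hT^{-N'}\Lambda_L$. For large $N$, both $D(\hx)$ and $D(\hy)$ are $(2K+1)$-graphs for these lifts, and they pass within $O(s)$ of each point of $S$.

Take a maximal set of points $z_i\in S$ at mutual $d_{N'}$-distances greater than $2t$. The balls of radius $2t$ about the $z_i$ in $D(\hx)$ cover $S$. The balls of radius $t$ about the $z_i$ in $D(\hy)$ are disjoint, and by Lemma \ref{lem:vol}(1) each has measure comparable to that of the corresponding ball in $D(\hx)$. Their union thus has measure at least $c_2s^u$. By Lemma \ref{lem:vol}(3) it lies in $B(y_0,O(s))$. By the density property at $\hy$, for large $N$ this union meets $\pi(Z_0\cap W^{t_1}(\hy))$. This produces $\hy'$, and we take for $\hx'$ the lift of the corresponding $z_i$.
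\end{proof}

\section{The Lyapunov filtration}\label{sec:filt}

For $\beta>0$ define $\sigma$-algebras on $\hX$ by
\[
\cG_n^\beta=\sigma\bigl(\cD_{\beta(n-j)}(x_j):j<n\bigr),\qquad\cA^\beta=\bigcap_{n\in\mathbb Z}\cG_n^\beta.
\]
We have $\hT^{-1}\cG_n^\beta=\cG_{n+1}^\beta\supset\cG_n^\beta$, and the $\cG_n^\beta$ increase to the Borel $\sigma$-algebra. So $\cA^\beta$ is invariant, and it increases with $\beta$. Note that
\begin{equation}\label{eq:cube}
\cD_s(x_0)\text{ is $\cG_n^\beta$-measurable whenever }0<s\le\beta n.
\end{equation}
Let $\chi_1<\dots<\chi_p$ be the positive exponents of $T$, and let $\chi_0=0$. Put $\cB_j=\cA^{\chi_{j+1}-\eta/2}$ for $0\le j<p$, and let $\cB_p$ be the Borel $\sigma$-algebra. Then $\cB_0\subset\dots\subset\cB_p$.

The key fact is that a $\cB_j$-measurable function, composed with $\hT^N$, does not oscillate at scales much smaller than $e^{-\chi_jN}$, even though $T$ may have larger exponents.

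\begin{Theorem}\label{thm:slow}
Let $f$ be bounded and $\cB_j$-measurable, and let $\gamma>\chi_j$ and $\delta>0$.
\begin{enumerate}[(i)]
\item There is $G$ with $\hm(G)>1-\delta$ such that, for all large $N$ and all $\hx,\hy\in G$ with $|x_0-y_0|\le e^{-\gamma N}$,
\[
\sum_{n=0}^{N-1}|f(\hT^n\hx)-f(\hT^n\hy)|\le\delta N.
\]
\item For every large $N$ there is $G_N$ with $\hm(G_N)>1-\delta$ such that $|f(\hT^N\hx)-f(\hT^N\hy)|\le\delta$ for all $\hx,\hy\in G_N$ with $|x_0-y_0|\le e^{-\gamma N}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Choose $b\in(\chi_j,\gamma)$ and $a,a'$ as in Section \ref{sec:shadow}. If $j<p$, we first decrease $\gamma$ so that $b<\gamma<\chi_{j+1}$, which is possible after decreasing $b$, and we take $a>\beta:=\chi_{j+1}-\eta/2$. If $j=p$, then $u=0$.

Let $j<p$. For each $l$, the function $f$ agrees almost everywhere with a function of the cubes $\cD_{\beta(n-l)}(x_{-n})$, $n>l$. By \eqref{eq:bdry}, for almost every $\hx$, every $\hy\sim\hx$ has $\cD_{\beta n}(y_{-n})=\cD_{\beta n}(x_{-n})$ for all large $n$. Hence there is an invariant set $\hX_0$ of full measure on which $\hx\sim\hy$ implies $f(\hx)=f(\hy)$. For $j=p$ put $\hX_0=\hX$. In both cases, if Proposition \ref{prop:shadow} is applied to a set $Z\subset\hX_0$, then $f(\hT^n\hx')=f(\hT^n\hx)$ and $f(\hT^n\hy')=f(\hT^n\hy)$ for all $n$.

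The functions $\psi(x_{-l})$, with $\psi\in C_c(X)$ and $l\ge0$, are dense in $L^1(\hm)$. For (i), choose one at distance less than $\delta/4$ from $f$. Let $Z\subset\hX_0$ be a set of measure greater than $1-\delta/2$ on which
\[
\sum_{n=0}^{N-1}|f(\hT^n\hx)-\psi(x_{n-l})|\le\delta N/4
\]
for all $N$ beyond a fixed threshold. Apply Proposition \ref{prop:shadow} with $\delta/2$, and use the uniform continuity of $\psi$ to compare $\hx'$ with $\hy'$.

Suppose that (ii) fails for infinitely many $N$. For $i\ge1$, choose $\psi_i(x_{-l_i})$ within $\delta/4$ of $f$ outside a set of measure less than $2^{-i-1}\delta$. Then choose $N_i>\max(i,l_i)$ for which (ii) fails, so large that $\psi_i$ varies by less than $\delta/2$ over distances $e^{-\kappa_0N_i}$. The set
\[
Z=\{\hx\in\hX_0:|f(\hT^{N_i}\hx)-\psi_i(x_{N_i-l_i})|\le\delta/4\text{ for all }i\}
\]
has measure greater than $1-\delta/2$. The set $G$ given by Proposition \ref{prop:shadow} can serve as $G_{N_i}$ for all large $i$, a contradiction.
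\end{proof}

\begin{Corollary}\label{cor:pinsker}
$\cB_0\subset\Pi(\hT)$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{thm:slow}(i) to the indicator $f$ of a set in $\cB_0$, with small $\gamma,\delta>0$. The words $(f(\hT^n\hx))_{0\le n<N}$, $\hx\in G$, are covered by $O(e^{d\gamma N})$ Hamming balls of radius $\delta N$. By the Shannon--McMillan--Breiman theorem, the entropy of the process $(f\circ\hT^n)$ is at most $d\gamma-\delta\log\delta-(1-\delta)\log(1-\delta)$. Let $\gamma,\delta\to0$.
\end{proof}

We now return to the $k$ systems and assume that they are Lyapunov transverse. Let $\Omega$ be the space of tuples $\omega=(\hx^1,\dots,\hx^k)$ with a common base point $x=x^1_0=\dots=x^k_0$, and let
\[
\PP=\int\hm_{1,x}\times\dots\times\hm_{k,x}\,d\mu_1(x).
\]
The first marginal of $\PP$ is $\hm_1$, and its $i$-th marginal is equivalent to $\hm_i$.

\begin{Proposition}\label{prop:main}
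Let $\chi>0$ be an exponent of $T_1$, and put $\beta=\chi-\eta/2$. For each $i$, let $f_i:\hX_i\to[-1,1]$ be $\cB_j(T_i)$-measurable for some $j$ with $\chi_j(T_i)\le\chi$. Assume that $\E(f_1\mid\cA^\beta(T_1))=0$, and put $U_n(\omega)=\prod_if_i(\hT_i^n\hx^i)$. Then
\begin{enumerate}[(a)]
\item $\E(U_n\mid x)\to0$ weakly in $L^2(\lambda)$;
\item $\frac1N\sum_{n=0}^{N-1}U_n\to0$ almost surely.
\end{enumerate}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}, given Proposition \ref{prop:main}]
We may assume that the functions are real. By telescoping, it suffices to treat a product in which one of the functions is orthogonal to its Pinsker $\sigma$-algebra. Lift each function to the natural extension, and write it as
\[
f=\E(f\mid\cB_0)+\sum_{j=1}^p\bigl(\E(f\mid\cB_j)-\E(f\mid\cB_{j-1})\bigr).
\]
Give these terms the levels $0,\chi_1,\dots,\chi_p$. Since $\Pi(\hT)=\pi^{-1}\Pi(T)$ (see \cite{Ro2}), Corollary \ref{cor:pinsker} shows that for one of the functions the term of level $0$ vanishes. So, after expanding the product, the highest level $\chi$ in each summand is positive. Up to a constant factor and a reordering of the maps, each summand has the form $U_n$.
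\end{proof}

In the next two sections we keep the notation of Proposition \ref{prop:main}, with $R$ and $R'$ as in Lemma \ref{lem:short}. Theorem \ref{thm:slow} applies to every $f_i$ with $\gamma=\chi+\eta$.

For $\omega\in\Omega$, let $(p_i,z_i,q_i)$ be linear coordinates on $\R^d$ adapted to the splitting $E^{>\chi}\oplus E^\chi\oplus E^{<\chi}$ of $T_i$ at $\hx^i$. Some of the blocks may be empty. The components of $z_i$ form a basis of $E_*^\chi(T_i;\hx^i)$. By transversality, which is used only here, $(z_1,\dots,z_k)$ can be completed to a linear coordinate system $(z_0,z_1,\dots,z_k)$. Call $\omega$ \emph{$L$-bounded} if these $k+1$ coordinate systems can be chosen with norms and inverse norms at most $L$. The probability of being $L$-bounded tends to $1$ as $L\to\infty$.

\section{Joint mixing}\label{sec:mix}

In this section we prove Proposition \ref{prop:main}(a). Put $F_{i,N}(x)=\int f_i\circ\hT_i^N\,d\hm_{i,x}$, so that $\E(U_N\mid x)=\prod_iF_{i,N}$.

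\emph{Step 1: two kinds of invariance.} We consider one system and drop the index $i$. By martingale convergence, $f\circ\hT^N-F_N\circ\pi\to0$ in $L^1(\hm)$. Let $m=\lceil\sigma N\rceil$. Then $F_N-F_{N-m}\circ T^m$ and $F_{N+m}-F_N\circ T^m$ tend to $0$ in $L^1(\mu)$. Apply Theorem \ref{thm:slow}(ii) at the times $N-m$ and $N+m$. We obtain $\delta_N\to0$ and sets $Y^\pm=Y_N^\pm\subset X$ with $|X\setminus Y^\pm|\to0$ such that
\begin{align}
|F_N(y)-F_N(y')|&\le\delta_N&&\text{if }y,y'\in Y^+,\ |T^my-T^my'|\le e^{-(\chi+\eta)(N-m)},\label{eq:plus}\\
|F_N(T^mw)-F_N(T^mw')|&\le\delta_N&&\text{if }w,w'\in Y^-,\ |w-w'|\le e^{-(\chi+\eta)(N+m)}.\label{eq:minus}
\end{align}

Fix a constant $C$, and let $B=B(x_0,CR)$. We claim that the proportion of points $y\in B$ with $y\notin Y^+$ or $T^{-m}_{\hx}y\notin Y^-$ tends to $0$ in $\hm$-measure. For $Y^+$ this follows from Fubini's theorem.

For $Y^-$, fix $K$. Let $\Gamma$ be the set of points $w=x_{-m}$ such that $\rho(w)\le K$ and the conclusions of Lemma \ref{lem:short} hold for $\hx$ and $N$. The set $O(w)=T^{-m}_{\hx}B$ depends only on $w$. The proportion in question is at most $2|\det DT^m(w)|\,|O(w)\setminus Y^-|/|B|$. For a fixed $v$, the set $\{w\in\Gamma:v\in O(w)\}$ has diameter at most $2e^{-\chi N/2}$, so $T^m$ maps it injectively into $B(T^mv,CR)$. By Fubini's theorem and change of variables, the $\mu$-integral of the proportion over $\Gamma$ is $O(K|X\setminus Y^-|)$, which tends to $0$. Letting $K\to\infty$ proves the claim.

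\emph{Step 2: dependence on $z_i$ only.} Fix $L$, and let $\omega$ be $L$-bounded. Put $Q=\cD_{(\chi-\eta)N}(x)$. Enclose $Q$ in a set which is a cube of side $O(R)$ in the coordinates $(p_i,z_i,q_i)$. By Step 1 and Lemma \ref{lem:short}, the following holds outside a set of $\omega$ of probability $o(1)$. Resampling $q_i$ in this cube changes $F_{i,N}$ by $o(1)$ in mean, by \eqref{eq:plus}. The same is true of resampling $p_i$, by \eqref{eq:minus}. Averaging over $p_i$ and $q_i$, we get functions $\Psi_i$ with $|\Psi_i|\le1$ such that
\begin{equation}\label{eq:z}
\int_Q|F_{i,N}-\Psi_i\circ z_i|\,d\lambda=o(\lambda(Q)),\qquad i=1,\dots,k,
\end{equation}
uniformly in these $\omega$.

\emph{Step 3: conclusion.} Call a cube $Q\in\cD_{(\chi-\eta)N}$ good if it contains the base point of some such $\omega$, and fix one such $\omega$ for each good cube. The part of $X$ outside the good cubes has arbitrarily small measure if $L$, and then $N$, is large.

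Up to a proportion $o(1)$, a good cube $Q$ is tiled by parallelepipeds $P$ which are cubes of side $R/N$ in the coordinates $(z_0,\dots,z_k)$. On each $P$ the variables $z_1,\dots,z_k$ are independent, so
\[
\Bigl|\int_P\prod_i\Psi_i\circ z_i\,d\lambda\Bigr|\le\Bigl|\int_P\Psi_1\circ z_1\,d\lambda\Bigr|.
\]
In turn, up to a proportion $o(1)$, each $P$ is tiled by cubes of $\cD'=\cD_{(\chi-3\eta/4)N}$. Using \eqref{eq:z} twice, we obtain
\begin{equation}\label{eq:sum}
\sum_{Q\text{ good}}\Bigl|\int_Q\prod_iF_{i,N}\,d\lambda\Bigr|\le\sum_{Q'\in\cD'}\Bigl|\int_{Q'}F_{1,N}\,d\lambda\Bigr|+o(1).
\end{equation}
By \eqref{eq:cube}, $\cD'(x_0)$ is $\cG^\beta_{N-l}$-measurable for some $l=l(N)\to\infty$. Therefore
\[
\|\E_{\mu_1}(F_{1,N}\mid\cD')\|_1\le\|\E(f_1\mid\cG^\beta_{-l})\|_1\to\|\E(f_1\mid\cA^\beta)\|_1=0.
\]
The density $d\lambda/d\mu_1$ is approximated in $L^1(\mu_1)$ by $\cD'$-measurable functions, so the right side of \eqref{eq:sum} tends to $0$. Letting $L\to\infty$, we find that $\int\varphi\prod_iF_{i,N}\,d\lambda\to0$ for every $\varphi\in C_c(X)$. This proves Proposition \ref{prop:main}(a).\qed

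\section{Pointwise joint ergodicity}\label{sec:pw}

The errors in the last section come with no rate, so they cannot be summed. To prove Proposition \ref{prop:main}(b) we use a notion of independence which tolerates errors of size $e^{o(N)}$ but holds almost surely.

\subsection{Pointwise information}
All random variables in this section depend on $N$. For countably valued variables $\sA,\sB$ on $\Omega$ and any variable $\sC$, put
\[
I(\sA\mid\sC)=-\log\PP(\sA\mid\sC),\qquad I(\sA;\sB\mid\sC)=\log\frac{\PP(\sA,\sB\mid\sC)}{\PP(\sA\mid\sC)\,\PP(\sB\mid\sC)}.
\]
The probabilities are evaluated at the values actually taken, so these are functions of $\omega$. Write $\phi\lesssim\psi$ if $\limsup_N(\phi-\psi)/N\le0$ almost surely, and $\phi\approx\psi$ if also $\psi\lesssim\phi$.

If $\nu(\cdot\mid\cdot)$ is any sub-probability kernel, then $\nu(\sA\mid\sC)/\PP(\sA\mid\sC)$ has mean at most $1$. Markov's inequality and the Borel--Cantelli lemma give the standard coding bound
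\begin{equation}\label{eq:code}
I(\sA\mid\sC)\lesssim-\log\nu(\sA\mid\sC).
\end{equation}
This has two consequences. First, if on some set $\sA$ belongs to a list of size $e^{\delta N}$ determined by $\sC$, then $I(\sA\mid\sC)\lesssim\delta N$ on that set. Second, $I(\sA\mid\sB,\sC)\lesssim I(\sA\mid\sC)$. The chain rule holds exactly, so the basic Shannon inequalities hold with $\lesssim$ in place of $\le$. In particular,
\begin{equation}\label{eq:rule}
I(\sA;\sB\mid\sC)\lesssim I(\sA,\sA';\sB\mid\sC)\le I(\sA';\sB\mid\sC)+I(\sA\mid\sA',\sC).
\end{equation}

Put $M=\lfloor2\sigma N\rfloor$ and $s=(\eta+\tau)N$, and define
\[
Q=\cD_{(\chi-\eta)N}(x),\qquad Q'=\cD_{(\chi+\tau)N}(x),\qquad V_i=\cD_{\chi N/4}(x^i_{-M}),\qquad V=(V_1,\dots,V_k).
\]
The variable $V$ records the inverse branches. It carries almost no information on the position of $x$ within $Q$.

\begin{Lemma}\label{lem:past}
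$I(Q';V\mid Q)\approx0$ and $I(Q'\mid Q,V)\approx ds$.
\end{Lemma}

\begin{proof}
By Lebesgue differentiation, $I(Q)\approx-\log|Q|$ and $I(Q'\mid Q)\approx ds$. Put $J_i=|\det DT_i^M(x^i_{-M})|$. By Lemma \ref{lem:short} and \eqref{eq:bdry}, for large $N$ the inverse branch of $T_i^M$ along $\hx^i$ maps $Q$ into $V_i$. Thus $|V_i\cap T_i^{-M}Q|\ge|Q|/(2J_i)$. Applying \eqref{eq:code} with $\nu(Q,V_i)=\lambda(V_i\cap T_i^{-M}Q)$, we get $I(V_i\mid Q)\lesssim\log J_i$.

For large $N$, the map $T_i^M$ is injective on $V_i$. So \eqref{eq:branch} and \eqref{eq:rho} give $I(V_i\mid x)\approx\log J_i$. The $V_i$ are independent given $x$, and therefore
\[
I(V\mid Q)\lesssim\sum_i\log J_i\approx I(V\mid x)\lesssim I(V\mid Q')\lesssim I(V\mid Q).
\]
This is the first assertion. The second follows by the chain rule.
\end{proof}

\subsection{Independence of blocks}
Fix $\varepsilon>0$ with $\beta(1-\varepsilon)>\chi-\eta$ and $1-\varepsilon>2\sigma$, and let
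\[
\mathcal J=\mathcal J_N=\{n:\lfloor(1-\varepsilon)N\rfloor\le n<N\}.
\]
Let $\varphi_i$ be a function of $f_i$ taking finitely many values. Consider the words $w_i=(\varphi_i(\hT_i^n\hx^i))_{n\in\mathcal J}$, and put $w^*=(w_2,\dots,w_k)$.

\begin{Lemma}\label{lem:indep}
$I(w_1;w^*\mid Q)\lesssim0$.
\end{Lemma}

\begin{proof}
Let $\delta>0$. Label the values of $\varphi_i$ by integers, and let $G_i$ be the set given by Theorem \ref{thm:slow}(i) with $\gamma=\chi+\eta$. Choose $L$, $N_0$ and $G\subset\Omega$ such that, for all $\omega\in G$, $N\ge N_0$ and all $i$:
\begin{itemize}
\item $\omega$ is $L$-bounded, $\hx^i\in G_i$, and the conclusions of Lemma \ref{lem:short} hold at $\hx^i$;
\item for each choice of sign, $\hT_i^{\pm m}\hx^i\in G_i$ for more than half of the integers $m\in[\sigma N,2\sigma N]$.
\end{itemize}
By the theorems of Birkhoff and Egorov, we can arrange that $\PP(G)\to1$ as $\delta\to0$.

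In each atom of $(Q,V)$ which meets $G$, choose a representative belonging to $G$, and use its $k+1$ coordinate systems on the whole atom. On the other atoms use standard coordinates. From now on, $p_i,z_i,q_i$ denote the corresponding coordinates of $x$, rounded to multiples of $R'$. Let $I'$ denote information conditioned in addition on $(Q,V)$.

Given $(Q,V)$, each rounded scalar coordinate takes $O(e^s)$ values. The $d$ coordinates of any one system determine $Q'$ up to $O(1)$ possibilities. By Lemma \ref{lem:past}, any $h$ of these $d$ coordinates therefore have information $I'\approx hs$. Hence, with $z^*=(z_2,\dots,z_k)$,
\begin{equation}\label{eq:coords}
I'(p_i;q_i\mid z_i)\approx0,\qquad I'(z_1;z^*)\approx0.
\end{equation}

Now take two points of $G$ in the same atom of $(Q,V)$, with $N$ large. We compare their words $w_i$ in two cases.

Suppose that they have the same $(p_i,z_i)$. Choose $m\in[\sigma N,2\sigma N]$ such that $\hT_i^m$ sends the $i$-th components of both points into $G_i$. By Lemma \ref{lem:short}(i), applied at the representative, the two orbits are within $e^{-\gamma(N-m)}$ of each other at time $m$. By the choice of $G_i$, the two words $w_i$ differ in at most $\delta N$ places.

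Suppose that they have the same $(z_i,q_i)$. Since $T_i^M$ is injective on $B(x^i_{-M},e^{-\chi N/5})$, where $\hx^i$ is the representative's orbit, both points follow the inverse branches of the representative up to time $-M$. Choose $m$ such that $\hT_i^{-m}$ sends both $i$-th components into $G_i$. By Lemma \ref{lem:short}(ii), the words $w_i$ differ in at most $\delta(N+m)\le2\delta N$ places.

Finally, two points of $G$ with the same $Q'$ have base points within $e^{-\gamma N}$, because $\tau>\eta$. Their words $w_i$ differ in at most $\delta N$ places.

A Hamming ball of radius $2\delta N$ contains at most $e^{\delta'N}$ words, where $\delta'\to0$ as $\delta\to0$. So on $G$,
\[
I'(w_i\mid p_i,z_i)\lesssim\delta'N,\qquad I'(w_i\mid z_i,q_i)\lesssim\delta'N,\qquad I(w_i\mid Q')\lesssim\delta'N.
\]
By \eqref{eq:rule} and \eqref{eq:coords}, on $G$ we get
\[
I'(w_i\mid z_i)=I'(w_i;p_i\mid z_i)+I'(w_i\mid p_i,z_i)\lesssim I'(q_i;p_i\mid z_i)+2\delta'N\lesssim2\delta'N.
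\]
Using \eqref{eq:rule} again, together with \eqref{eq:coords} and Lemma \ref{lem:past}, we obtain on $G$
\begin{align*}
I'(w_1;w^*)&\lesssim I'(z_1;z^*)+\sum_iI'(w_i\mid z_i)\lesssim2k\delta'N,\\
I(w_1;V\mid Q)&\lesssim I(Q';V\mid Q)+I(w_1\mid Q')\lesssim\delta'N.
\end{align*}
The left sides add up to $I(w_1;V,w^*\mid Q)$. So $I(w_1;w^*\mid Q)\lesssim(2k+1)\delta'N$ on $G$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(b)]
Let $\delta>0$, and choose the $\varphi_i$ with $|\varphi_i|\le1$ and $|\varphi_i-f_i|\le\delta$. By martingale convergence, there is $l\ge1$ such that
\[
h=\E(f_1\mid\cG_l^\beta)-\E(f_1\mid\cG_{-l}^\beta)
\]
satisfies $\|\varphi_1-h\|_1<2\delta$. Let $\iota$ be the indicator of the event $\sum_{n\in\mathcal J}|\varphi_1-h|(\hT_1^n\hx^1)\le2\delta|\mathcal J|$. By the ergodic theorem, almost surely $\iota=1$ for all large $N$.

Along each residue class modulo $2l$, the functions $h\circ\hT_1^n$ are bounded martingale differences for the filtration $(\cG^\beta_{n+l})$. For large $N$, the cube $Q$ is $\cG^\beta_{n-l}$-measurable for all $n\in\mathcal J$, by \eqref{eq:cube} and the choice of $\varepsilon$. Azuma's inequality therefore gives $c>0$ such that, for every value of $Q$ and all numbers $c_n\in[-1,1]$,
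\begin{equation}\label{eq:azuma}
\PP\Bigl(\iota=1,\ \Bigl|\sum_{n\in\mathcal J}c_n\varphi_1(\hT_1^n\hx^1)\Bigr|>3\delta|\mathcal J|\ \Bigm|\ Q\Bigr)=O(e^{-cN}).
\end{equation}
For fixed $(c_n)$, this event is determined by $(w_1,\iota)$. Let $E_N$ be the same event with $c_n=\prod_{i\ge2}\varphi_i(\hT_i^n\hx^i)$. These numbers are determined by $w^*$.

By Lemma \ref{lem:indep} and \eqref{eq:rule}, $I(w_1,\iota;w^*\mid Q)\lesssim0$. So almost surely, for all large $N$,
\begin{equation}\label{eq:dom}
\PP(w_1,\iota,w^*\mid Q)\le e^{cN/2}\,\PP(w_1,\iota\mid Q)\,\PP(w^*\mid Q).
\end{equation}
Summing over the values of $Q$, $w^*$ and $(w_1,\iota)$ and using \eqref{eq:azuma}, we see that $E_N$ and \eqref{eq:dom} hold together with probability $O(e^{-cN/2})$. Hence almost surely $E_N$ occurs only finitely often, and
\[
\limsup_{N\to\infty}\frac1{|\mathcal J_N|}\Bigl|\sum_{n\in\mathcal J_N}U_n\Bigr|\le(k+3)\delta.
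\]
Since $\delta$ is arbitrary, the averages over $\mathcal J_N$ tend to $0$ almost surely. The interval $[0,N)$ is a disjoint union of sets $\mathcal J_{N'}$, so the assertion follows. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\section{Applications and examples}\label{sec:ex}

\begin{proof}[Proof of Corollary \ref{cor:K}]
Here $\prod_i\bar f_i\circ T_i^n=\bar f_1\circ T_1^n\cdot\prod_{i\ge2}\int f_i\,d\mu_i$. Pointwise joint ergodicity follows from Theorem \ref{thm:main}(b) and Birkhoff's theorem. If $T_1$ is mixing, joint mixing follows from Theorem \ref{thm:main}(a). In general, part (a) and the mean ergodic theorem show that the uniform averages converge weakly to $\prod_i\int f_i\,d\mu_i$. By \cite[Theorem 2.1]{BS1}, weak convergence to this limit for all bounded functions is equivalent to uniform joint ergodicity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:typical}]
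Completely positive entropy implies mixing, so we only have to check transversality.

(1) The power $T_i^{n_i}$ belongs to $\cS$, and its exponents are those of $T_i$ multiplied by $n_i$. Exclude the hyperplanes $n_i\chi=n_j\chi'$, where $i\ne j$ and $\chi,\chi'$ are positive exponents of $T_i,T_j$.

(2) By Pesin's formula \cite{Pe}, the only positive exponent is $\chi=h(T_i)$. The space $E_*^\chi$ is the annihilator of the stable direction.

(3) The symplectic form identifies $E_*^\chi$ with $E^{-\chi}$. It therefore suffices to show that the stable spaces of the two maps meet trivially almost everywhere. These spaces are isotropic. Choose smooth functions $H_1,\dots,H_q$ whose $2$-jets span the space of $2$-jets at every point. For $t$ in a small ball in $\R^q$, let $h_t$ be the time one map of the Hamiltonian $\sum_jt_jH_j$. For each $y$, the map $t\mapsto(h_t(y),Dh_t(y))$ is a submersion into the manifold of pairs $(x,A)$, where $A$ is a symplectic linear map from the tangent space at $y$ to that at $x$. Given isotropic subspaces at $y$ and at $x$, the maps $A$ under which they meet nontrivially lie in a proper algebraic subset of a connected group. So for almost every $y$ and almost every $t$, the stable spaces of $S$ and $h_tTh_t^{-1}$ at $h_t(y)$ meet trivially. Apply Fubini's theorem.
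\end{proof}

The next statement shows that the hypothesis of Theorem \ref{thm:main} is the right one. Its joint mixing part also follows from the algebraic theory in \cite{BG2}.

\begin{Proposition}\label{prop:sharp}
Let $A_1,\dots,A_k$ be integer $d\times d$ matrices, diagonalizable over $\R$, whose eigenvalues are positive and different from $1$. For the corresponding endomorphisms of $\mathbb T^d$, joint mixing, uniform joint ergodicity and pointwise joint ergodicity are each equivalent to Lyapunov transversality.
\end{Proposition}

\begin{proof}
These endomorphisms are ergodic, so they have completely positive entropy \cite{Ro1}. One direction is thus Corollary \ref{cor:K}. If transversality fails at $\chi$, there are row vectors $\xi_i$, not all zero, with $\xi_iA_i=e^\chi\xi_i$ and $\sum_i\xi_i=0$. They can be chosen with entries in the number field $\mathbb Q(e^\chi)$. After multiplying by a suitable element of this field, the traces $v_i=\operatorname{Tr}\xi_i$ are integer vectors, not all zero. Then $\sum_iv_iA_i^n=\operatorname{Tr}(e^{n\chi}\sum_i\xi_i)=0$. For the characters $f_j(x)=e^{2\pi iv_jx}$ we get $\prod_jf_j(A_j^nx)=1$ for all $n$, while $\prod_j\int f_j=0$.
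\end{proof}

\begin{Example}
We go through the examples of \cite[Section 9.2]{BS1}. In each of them the maps are jointly ergodic exactly when they are Lyapunov transverse.
\begin{enumerate}
\item The maps $\operatorname{diag}(2,3)$ and $\operatorname{diag}(3,2)$ have the same exponents, but for each exponent one dual space is $\R\,dx$ and the other is $\R\,dy$. The maps $\operatorname{diag}(2,3)$ and $\operatorname{diag}(2,4)$ both have $E_*^{\log2}=\R\,dx$.
\item The matrices $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}3&1\\-1&0\end{smallmatrix}\right)$ have the same positive exponent. Their dual spaces are three distinct lines in a plane, so any two are independent and the three are not.
\item The space $E_*^{\log2}$ is $\R\,dx$ for the baker map, $\R\,dy$ for its inverse, and the whole plane for $\operatorname{diag}(2,2)$. So the baker map is transverse to its inverse, but not to $\operatorname{diag}(2,2)$.
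\end{enumerate}
\end{Example}

\begin{Example}
Joint mixing can be stable under nonlinear perturbation. Let $S$ and $T$ be area preserving $C^{1+\alpha}$ diffeomorphisms of $\mathbb T^2$ which are $C^1$-close to $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. They are Anosov, with everywhere different stable directions. So they are jointly mixing and pointwise jointly ergodic, whether or not their entropies coincide.
\end{Example}

\begin{Example}
In \cite[Section 9.1]{BS1} it is asked whether the bounds on the densities can be removed from the joint ergodicity theorem proved there. For maps in $\cS$ with distinct positive exponents they can. For instance, the map $4x(1-x)$, the Gauss map and the map $3x\bmod1$ are exact, with exponents $\log2$, $\pi^2/(6\log2)$ and $\log3$. They are therefore jointly mixing and pointwise jointly ergodic. They remain uniformly and pointwise jointly ergodic after an ergodic interval exchange is added.
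\end{Example}

\begin{Remark}
An ergodic volume preserving $C^{1+\alpha}$ diffeomorphism with no zero exponent has a finite Pinsker factor \cite{Pe}. For a Lyapunov transverse family of such maps, the sequence $\prod_i\bar f_i\circ T_i^n$ is periodic. So the averages $\frac1N\sum_{n<N}\prod_if_i(T_i^nx)$ converge almost everywhere, even if the maps are not mixing.
\end{Remark}

\section{Miscellany}\label{sec:misc}

Lyapunov transversality is not necessary for joint mixing in general. On $\mathbb C/\mathbb Z[i]$, multiplication by $5$ and multiplication by $3+4i$ both have $\log5$ as their only exponent. They are nevertheless jointly mixing, since a relation $v_0+5^nv_1+(3+4i)^nv_2=0$ in Gaussian integers can hold for infinitely many $n$ only if $v_0=v_1=v_2=0$. Theorem \ref{thm:main} says nothing about such families. For two Anosov maps of the torus, Corollary \ref{cor:typical}(2) leaves only the following situation.

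\begin{Question}
Let $S$ and $T$ be smooth area preserving Anosov diffeomorphisms of $\mathbb T^2$ with equal entropy, whose stable directions agree on a set of positive measure. If $S$ and $T$ are not jointly mixing, must some power of $S$ be smoothly conjugate to the same power of $T$, up to finite covers?
\end{Question}

\begin{thebibliography}{99}

\bibitem{Au} T. Austin, \emph{Non-convergence of some non-commuting double ergodic averages}, arXiv:2407.08630.

\bibitem{BeBe} D. Berend and V. Bergelson, \emph{Jointly ergodic measure-preserving transformations}, Israel J. Math. 49 (1984), 307--314.

\bibitem{BG1} V. Bergelson and A. Gorodnik, \emph{Weakly mixing group actions: a brief survey and an example}, arXiv:math/0505025.

\bibitem{BG2} V. Bergelson and A. Gorodnik, \emph{Ergodicity and mixing of noncommuting epimorphisms}, arXiv:math/0512587.

\bibitem{BS1} V. Bergelson and Y. Son, \emph{Joint ergodicity of piecewise monotone interval maps}, arXiv:2208.08059.

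\bibitem{BS2} V. Bergelson and Y. Son, \emph{Joint normality of representations of numbers: an ergodic approach}, arXiv:2208.08596.

\bibitem{DL} J.-M. Derrien and E. Lesigne, \emph{Un th\'eor\`eme ergodique polynomial ponctuel pour les endomorphismes exacts et les K-syst\`emes}, Ann. Inst. H. Poincar\'e Probab. Statist. 32 (1996), 765--778.

\bibitem{FLW} N. Frantzikinakis, E. Lesigne and M. Wierdl, \emph{Random sequences and pointwise convergence of multiple ergodic averages}, arXiv:1012.1130.

\bibitem{HSY} W. Huang, S. Shao and X. Ye, \emph{A counterexample on multiple convergence without commutativity}, arXiv:2407.10728.

\bibitem{KM} A. Katok and L. Mendoza, \emph{Dynamical systems with nonuniformly hyperbolic behavior}, supplement to A. Katok and B. Hasselblatt, Introduction to the Modern Theory of Dynamical Systems, Cambridge University Press, 1995.

\bibitem{Ku} B. Kuca, \emph{Joint ergodicity -- 40 years on}, arXiv:2603.18974.

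\bibitem{LS} F. Ledrappier and J.-M. Strelcyn, \emph{A proof of the estimation from below in Pesin's entropy formula}, Ergodic Theory Dynam. Systems 2 (1982), 203--219.

\bibitem{LY} F. Ledrappier and L.-S. Young, \emph{The metric entropy of diffeomorphisms, I and II}, Ann. of Math. 122 (1985), 509--574.

\bibitem{OA} OpenAI, \emph{Pointwise multiple ergodic averages for mixing transformations}, preprint, 2026, github.com/openai/math.

\bibitem{Pe} Ya. B. Pesin, \emph{Characteristic Lyapunov exponents and smooth ergodic theory}, Russian Math. Surveys 32 (1977), no. 4, 55--114.

\bibitem{Ro1} V. A. Rokhlin, \emph{Metric properties of endomorphisms of compact commutative groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964), 867--874.

\bibitem{Ro2} V. A. Rokhlin, \emph{Lectures on the entropy theory of measure-preserving transformations}, Russian Math. Surveys 22 (1967), no. 5, 1--52.

\end{thebibliography}

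\end{document}
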